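\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\allowdisplaybreaks

\title{Integral Formulae for the Intertwining Operator\\ of Dihedral Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The intertwining operator of an arbitrary dihedral group is written as an integral operator with an explicit kernel. The formula holds at every nonzero point and in a cone of complex parameters which contains all positive values and, when there are at least six reflections in two classes, also some negative ones. A second formula, for nonnegative parameters with sum at least $1$, is a finite-dimensional integral with an elementary positive weight. The last section shows that the cone is the exact range in which the operator is bounded, apart from the product cases and a discrete set of boundary points.
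\end{abstract}

\section{Introduction}

Fix a positive integer $s$, put $\omega=e^{\ii\pi/s}$, and identify $\mathbb R^2$ with $\mathbb C$, with inner product $\ip zw=\re z\overline w$. The group $I_2(2s)$ is generated by the reflections $z\mapsto z_m:=\overline z\omega^m$, $0\le m<2s$. Let $\kappa_m$ stand for $\kappa_0$ when $m$ is even and for $\kappa_1$ when $m$ is odd, and set
\[
\lambda:=\kappa_0+\kappa_1,\qquad \gamma:=s\lambda .
\]
The Dunkl operators are
\[
Tf(z)=\frac{\partial f}{\partial z}+\sum_{m=0}^{2s-1}\kappa_m\frac{f(z)-f(z_m)}{z-z_m},\qquad
\overline Tf(z)=\frac{\partial f}{\partial\overline z}+\sum_{m=0}^{2s-1}\kappa_m\frac{f(z)-f(z_m)}{\overline z-\overline{z_m}} .
\]
The choice $\kappa_1=0$ gives the operators of $I_2(s)$, so the groups with an odd number of reflections are included. The intertwining operator $V$ acts on polynomials, preserves homogeneity, and is determined by $TV=V\frac{\partial}{\partial z}$, $\overline TV=V\frac{\partial}{\partial\overline z}$, $V1=1$. By \cite{DJO} it exists unless $\kappa_0$ or $\kappa_1$ lies in $-\frac12-\mathbb N_0$, or $-\gamma$ is a positive integer not divisible by $s$. These singular values are excluded throughout. The matrix entries of $V$ are rational in $\kappa=(\kappa_0,\kappa_1)$ and have no other poles. By homogeneity it suffices to describe $Vf(z)$ for $|z|=1$.

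Dunkl \cite{D07} found $Vz^a\overline z^b$ as a sum of harmonic polynomials with ${}_3F_2$ coefficients. That description is algebraic and does not exhibit the probability measure which, by R\"osler's theorem \cite{R}, represents $f\mapsto Vf(z)$ when $\kappa\ge0$. Integral formulae at a general point are known for $I_2(3)$ \cite{D95,A}, and for $I_2(4)$ when $\kappa_0=\kappa_1$ \cite{DB2} or $\lambda>\frac12$ \cite{AD}. For larger groups with one parameter, Xu \cite{X} treated a special class of functions, and Deleaval and Demni \cite{DD} treated the Bessel function with one variable on a mirror. De Bie and Lian \cite{DL} gave an integral for the Dunkl kernel of every dihedral group. They expressed $V$ through Fourier transforms of this kernel, and noted that they could not bring the result into R\"osler's form. For general reflection groups, Jiang, Jing, Liu and Wang \cite{JJLW} recently identified R\"osler's measure as the law of a functional of an infinite Markov chain and proved its absolute continuity. Youssfi \cite{Y} then proved that an integrable density exists when all parameters have positive real part.

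The aim here is to find the measure in finite terms for all dihedral groups, and to decide for which parameters it exists. Section 2 sets up a generating function. In Section 3 it is inverted: for $s\ge2$ and
\begin{equation}\label{cone}
\re(\gamma-2\kappa_0)>0,\qquad \re(\gamma-2\kappa_1)>0,
\end{equation}
Theorem \ref{kernel} gives an explicit integrable kernel for $V$. For $s\ge3$ this range is strictly larger than the one in \cite{Y}. For example, when $s=3$ it is $\re(\kappa_0+3\kappa_1)>0$, $\re(3\kappa_0+\kappa_1)>0$, and it contains $\kappa=(4,-1)$. In Section 4, Theorem \ref{positive} gives a formula with an elementary positive weight when $\kappa\ge0$ and $\lambda\ge1$, or $\lambda\ge\frac12$ if $s$ is even. For smaller positive $\lambda$ we have only the formula of Theorem \ref{kernel}, whose integrand oscillates. In Section 5, Theorem \ref{sharp} shows that \eqref{cone} is sharp.

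\section{The generating function}

For $\re\kappa>0$ (here a single parameter) let
\[
d\nu_\kappa(x):=A_\kappa(1-x^2)^{\kappa-1}dx\quad(-1<x<1),\qquad A_\kappa:=\frac{\Gamma(\kappa+\frac12)}{\sqrt\pi\,\Gamma(\kappa)} .
\]
The odd moments vanish and $\int x^{2n}d\nu_\kappa=(\frac12)_n/(\kappa+\frac12)_n$. Hence
\[
\int g\,d\nu_\kappa=\int\Big(g(x)+\frac{xg'(x)}{2\kappa+1}\Big)d\nu_{\kappa+1}(x).
\]
This relation continues $\nu_\kappa$ analytically, as a functional on smooth functions, to all $\kappa\notin-\frac12-\mathbb N_0$. We keep the integral sign for it. In particular $\nu_0=\frac12(\delta_{-1}+\delta_1)$.

Let $|z|=1$. For $u,v\in[-1,1]$ put $c=v\re z^s+\ii u\im z^s$, so that $|c|\le1$. When $\lambda\neq0$ define
\begin{equation}\label{m}
\int g(c)\,dm_z(c):=\iint g(c)\,\frac{\kappa_0(1-u)(1+v)+\kappa_1(1+u)(1-v)}{\lambda}\,d\nu_{\kappa_0}(u)\,d\nu_{\kappa_1}(v).
\end{equation}
For $\kappa\ge0$ this is a probability measure.

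Write $T_n,U_n$ for the Chebyshev polynomials, and for $w,\xi\in\mathbb R^2$ set
\[
L_\xi:=\sigma-\ip\xi w,\qquad
P_c=P_c(\sigma,w):=2^{1-s}\big(|w|^sT_s(\sigma/|w|)-\ip c{w^s}\big).
\]
The polynomial $P_c$ is homogeneous of degree $s$ in $(\sigma,w)$ and monic in $\sigma$. For $|c|\le1$ its zeros $b_1,\dots,b_s$ in $\sigma$ lie in $[-|w|,|w|]$. Powers are defined by $P_c^{-\lambda}:=\prod_j(\sigma-b_j)^{-\lambda}$, with principal branches. We use two properties: $P':=\partial P_c/\partial\sigma$ does not depend on $c$, and
\begin{equation}\label{factor}
P_{a^s}=\prod_{j=0}^{s-1}L_{a\omega^{2j}}\qquad(|a|=1).
\end{equation}

Let $e_n(z):=\frac1{n!}V[\ip\cdot w^n](z)$, and consider the series
\[
F_z(\sigma,w):=\sum_{n\ge0}(\gamma+1)_n\,e_n(z)\,\sigma^{-\gamma-1-n},
\]
obtained by applying $V$ termwise to $\xi\mapsto L_\xi^{-\gamma-1}$. The next proposition is a form of Dunkl's formula for the Poisson kernel \cite{D89}, and of the Laplace-domain formula in \cite{CDL}. We include a direct proof.

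\begin{proposition}\label{gen}
For $|z|=1$,
\begin{equation}\label{F1}
F_z=\frac{P_{z^s}}{L_z}\iint P_c^{-\lambda-1}(1+u)(1+v)\,d\nu_{\kappa_0}(u)\,d\nu_{\kappa_1}(v).
\end{equation}
If $\lambda\ne0$ then also
\begin{equation}\label{F2}
F_z=\frac{Y_z}{L_z},\qquad Y_z=\int P_c^{-\lambda}\,dm_z(c).
\end{equation}
\end{proposition}

\begin{proof}
The coefficients in the expansions at $\sigma=\infty$ are rational in $\kappa$, so we may assume $\kappa_0,\kappa_1>0$. Applying $zT+\overline z\overline T$ to $e_n$ gives
\begin{equation}\label{rec}
(n+\gamma)e_n(z)-\sum_m\kappa_me_n(z_m)=\ip zw\,e_{n-1}(z).
\end{equation}
Define $Y_z:=L_zF_z$. By \eqref{rec},
\begin{equation}\label{Yser}
\gamma Y_z=\sum_m\kappa_m\sum_{n\ge0}(\gamma)_n\,e_n(z_m)\,\sigma^{-\gamma-n},
\end{equation}
and differentiation yields
\begin{equation}\label{ode}
-\frac{\partial Y_z}{\partial\sigma}=\sum_m\kappa_m\frac{Y_{z_m}}{L_{z_m}} .
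\end{equation}
On an orbit, \eqref{ode} has only one solution of the form $\sigma^{-\gamma}\big(1+\sum_{n\ge1}y_n(z)\sigma^{-n}\big)$. Indeed it expresses $(n+\gamma)y_n(z)-\sum_m\kappa_my_n(z_m)$ through earlier coefficients, and $\sum_m\kappa_m=\gamma<n+\gamma$.

When $s=1$ the operator $V$ is a product of two rank-one operators \cite{D91}:
\[
Vf(z)=\iint f(c)(1+u)(1+v)\,d\nu_{\kappa_0}(u)\,d\nu_{\kappa_1}(v).
\]
In this case $P_c=L_c$, so \eqref{F1} is the definition of $F_z$, and \eqref{F2} is \eqref{Yser}. Denote the function $Y$ for $s=1$ by $Y^1$.

For general $s$ let $t=|w|^sT_s(\sigma/|w|)$. We have $z_m^s=(-1)^m\overline z^s$. By \eqref{factor}, the sum of $1/L_{z_m}$ over even $m$, respectively odd $m$, equals
\[
\frac{\partial t/\partial\sigma}{t-\ip{\pm\overline z^s}{w^s}} .
\]
The chain rule now shows that $2^{(s-1)\lambda}Y^1_{z^s}(t,w^s)$ satisfies \eqref{ode}. Its leading term is $\sigma^{-\gamma}$, so it equals $Y_z$. This gives both formulae.
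\end{proof}

The right sides of \eqref{F1} and \eqref{F2} continue $F_z$ analytically to $\sigma\notin(-\infty,|w|]$.

\section{The kernel}

In this section $s\ge2$, $|z|=1$, and \eqref{cone} holds. Adding the two inequalities gives $\re\lambda>0$. The letter $C$ denotes constants depending only on $s$ and $\kappa$.

A direct Fourier inversion of $F_z$ meets a nonintegrable singularity at $L_z=0$ when $\gamma$ is small. We avoid it by differentiating along the plane $L_z=0$. Let
\[
D:=2\frac{\partial}{\partial\overline w}+z\frac{\partial}{\partial\sigma}.
\]
Then $DL_\eta=z-\eta$, so $DF_z=(DY_z)/L_z$. From $T_s'=sU_{s-1}$ and $T_s=\sigma U_{s-1}-U_{s-2}$ we get, for $|w|=1$,
\begin{equation}\label{DP}
DP_c=s\,2^{1-s}\big(zU_{s-1}(\sigma)-wU_{s-2}(\sigma)-c\,\overline w^{\,s-1}\big).
\end{equation}
After differentiating we always substitute
\begin{equation}\label{subst}
w=e^{\ii\theta},\qquad \sigma=\ip\xi w+\ii r,\qquad |\xi|\le2,\quad r>0 .
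\end{equation}
For fixed $r$ we use the norm
\[
\|G\|:=\int_{|\xi|\le2}\int_0^{2\pi}|G|\,d\theta\,\frac{d\xi}{|\xi-z|},
\]
where $d\xi$ is area measure.

\begin{lemma}\label{log}
If $|c|\le1$ and $0<r\le\frac12$, then $|P_c|\ge r^2/C$ and
\[
\Big\|\frac{1+|DP_c/P_c|}{L_z}\Big\|\le C\log^3\frac1r .
\]
\end{lemma}

\begin{proof}
Number the zeros so that $b_j\in[\cos\frac{j\pi}s,\cos\frac{(j-1)\pi}s]$. A sufficiently short interval meets at most two of these $s$ intervals. Hence all but two of the factors $|\sigma-b_j|$ exceed $1/C$. Each factor is at least $r$, and the first claim follows.

The function $g_j:=\ip zw-b_j$ is homogeneous of degree $1$ in $w$ and smooth off finitely many rays. On the unit circle $|g_j|\le2$ and
\[
|D(\sigma-b_j)|=|\nabla g_j|\le|g_j|+|g_j'|,
\]
where the prime means $d/d\theta$. Put $x=\ip{\xi-z}w$. Then $L_z=x+\ii r$ and $\sigma-b_j=x+g_j+\ii r$. One of these two numbers has modulus at least $(r+|g_j|)/3$, so
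\[
\Big|\frac{DP_c}{P_cL_z}\Big|\le3\sum_{j=1}^s\frac{|g_j|+|g_j'|}{r+|g_j|}
\Big(\frac1{|x+\ii r|}+\frac1{|x+g_j+\ii r|}\Big).
\]
Fix $\theta$. Integrating $|\xi-z|^{-1}$ along the lines $x=\text{const}$ gives at most $C\log(6/|x|)$, with $|x|\le3$. By treating $|x|\le r$ and $|x|>r$ separately we find, uniformly in $g\in\mathbb R$,
\[
\int_{-3}^3\frac{\log(6/|x|)}{|x+g+\ii r|}\,dx\le C\log^2\frac1r .
\]
This already bounds $\|1/L_z\|$.

It remains to integrate in $\theta$. If $g_j(\theta)=\tau$, then $\theta$ is a zero of $P_c(\ip zw-\tau,w)$. This is a trigonometric polynomial of degree at most $s$, and it vanishes identically for at most $s$ values of $\tau$. Thus almost every value is taken by $g_j$ at most $2s$ times, and
\[
\int_0^{2\pi}\frac{|g_j|+|g_j'|}{r+|g_j|}\,d\theta\le2\pi+2s\int_{-2}^2\frac{d\tau}{r+|\tau|}\le C\log\frac1r .\qedhere
\]
\end{proof}

The next lemma measures the cost of a parameter with nonpositive real part.

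\begin{lemma}\label{cont}
Suppose $\re\kappa_1\le0$ and $0<\delta\le\frac14$. Let $g$ be holomorphic in the $2\delta$-neighborhood of $[-1,1]$, with values in a Banach space and with norm at most $M$. Then $\int g\,d\nu_{\kappa_1}$ has norm at most $CM\delta^{\re\kappa_1}\log\frac1\delta$.
\end{lemma}

\begin{proof}
Expand $(2-y)^{\kappa_1-1}g(\pm(1-y))=\sum_na_n^\pm y^n$. By Cauchy's estimate $a_n^\pm$ has norm at most $CM(2\delta)^{-n}$. The identity
\[
\int g\,d\nu_{\kappa_1}=A_{\kappa_1}\int_{-1+\delta}^{1-\delta}g(x)(1-x^2)^{\kappa_1-1}dx
+\sum_{n\ge0}\frac{A_{\kappa_1}}{\kappa_1+n}\,(a_n^++a_n^-)\,\delta^{\kappa_1+n}
\]
holds for $\re\kappa_1>0$, and hence by continuation. The zeros of $A_{\kappa_1}$ cancel the poles at $\kappa_1=-n$, so the quotients are bounded in $n$. Both terms satisfy the stated bound.
\end{proof}

\begin{proposition}\label{est}
There is $\beta<\re\gamma$ such that $|Y_z|\le Cr^{-\beta}$ and $\|DF_z\|\le Cr^{-\beta}$ for $0<r\le\frac12$. For $r\ge\frac12$ we have $\|DF_z\|\le Cr^{-\re\gamma-2}$.
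\end{proposition}

\begin{proof}
We have $DF_z=\int G_c\,dm_z(c)$, where
\[
G_c:=-\lambda P_c^{-\lambda}\,\frac{DP_c}{P_cL_z}.
\]
Let $r\le\frac12$. Since $|P_c^{-\lambda}|\le C|P_c|^{-\re\lambda}$, Lemma \ref{log} gives
\begin{equation}\label{crude}
|P_c^{-\lambda}|\le Cr^{-2\re\lambda},\qquad \|G_c\|\le Cr^{-2\re\lambda}\log^3\frac1r .
\end{equation}
There are three cases.

(i) Suppose $s\ge3$ and $\re\kappa_0,\re\kappa_1>0$. The total variation of $m_z$ is at most $C$, so any $\beta$ strictly between $2\re\lambda$ and $\re\gamma$ will do.

(ii) Suppose $s=2$. Then \eqref{cone} says that $\re\kappa_0,\re\kappa_1>0$. The zeros of $P_c$ are $\pm b$ with $b\ge0$ and
\[
b^2\ge\tfrac12(1-|c|)\ge\tfrac14(1-u^2)(1-v^2).
\]
Also $|P_c|\ge r\max(r,b)\ge r^{2-\varepsilon}b^\varepsilon$ for $0<\varepsilon<1$. So in \eqref{crude} we may replace $r^{-2\re\lambda}$ by
\[
r^{-(2-\varepsilon)\re\lambda}\big((1-u^2)(1-v^2)\big)^{-\varepsilon\re\lambda/2}.
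\]
For small $\varepsilon$ the last factor is integrable against the absolute value of the weight in \eqref{m}. Take $\beta$ strictly between $(2-\varepsilon)\re\lambda$ and $2\re\lambda=\re\gamma$.

(iii) Suppose one parameter, say $\kappa_1$, has real part $\le0$. Then $\re\kappa_0>0$. Both $P_c$ and $DP_c$ are affine functions of $v$ with bounded slopes. Let $\delta=\varepsilon r^2$ with $\varepsilon$ small and fixed. Let $v$ be complex and within $2\delta$ of some $v_0\in[-1,1]$, and let $c_0$ correspond to $(u,v_0)$. By Lemma \ref{log},
\[
|P_c-P_{c_0}|\le\tfrac12|P_{c_0}|,\qquad |DP_c-DP_{c_0}|\le C|P_{c_0}| .
\]
Hence $P_c^{-\lambda}$ and $G_c$ are holomorphic in $v$ on this neighborhood, and they satisfy \eqref{crude} there. Integrate in $u$ and apply Lemma \ref{cont} in $v$. The result is the bound
\[
Cr^{2\re\kappa_1-2\re\lambda}\log^4\frac1r=Cr^{-2\re\kappa_0}\log^4\frac1r .
\]
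By \eqref{cone} we can take $\beta$ strictly between $2\re\kappa_0$ and $\re\gamma$.

For $r\ge\frac12$ use $|P_c|\ge r^s$, $|DP_c|\le Cr^{s-1}$ and $|L_z|\ge r$, with a fixed small $\delta$ in case (iii).
\end{proof}

\begin{theorem}\label{kernel}
Suppose $s\ge2$ and \eqref{cone} holds. For $|z|=1$, with $w$ and $\sigma$ as in \eqref{subst}, let
\[
\rho(z,\xi):=\frac{\gamma^2e^{\ii\pi\gamma/2}}{2^{s+1}\pi^2(\xi-z)}\int_0^{2\pi}\!\!\int_0^\infty
\frac{r^{\gamma-1}}{\ip{\xi-z}w+\ii r}
\left(\int\frac{zU_{s-1}(\sigma)-wU_{s-2}(\sigma)-c\,\overline w^{\,s-1}}{P_c(\sigma,w)^{\lambda+1}}\,dm_z(c)\right)dr\,d\theta .
\]
The integral in $(r,\theta)$ converges absolutely for almost every $\xi$ with $|\xi|\le2$. The function $\rho(z,\cdot)$ vanishes almost everywhere outside the convex hull of the orbit of $z$, and $\int|\rho(z,\xi)|\,d\xi\le C$. For every polynomial $f$,
\[
Vf(z)=\int_{|\xi|\le1}f(\xi)\,\rho(z,\xi)\,d\xi .
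\]
In particular $V$ extends to a bounded operator on the continuous functions on the closed unit disc.
\end{theorem}

\begin{proof}
By \eqref{F2} and \eqref{DP} the definition of $\rho$ reads
\begin{equation}\label{rho}
(\xi-z)\rho(z,\xi)=-\frac{\gamma e^{\ii\pi\gamma/2}}{4\pi^2}\int_0^{2\pi}\!\!\int_0^\infty r^{\gamma-1}DF_z\,dr\,d\theta .
\end{equation}
Proposition \ref{est} gives $\int_0^\infty r^{\re\gamma-1}\|DF_z\|\,dr\le C$. This proves the absolute convergence and the $L^1$ bound.

Next we recall why $f\mapsto Vf(z)$ is a distribution; the argument is the one in \cite{dJ,Y}. Extend $e_n$ to $w\in\mathbb C^2$ and regard it as a vector indexed by the orbit of $z$. Write \eqref{rec} as $(n+\gamma-K)e_n=Me_{n-1}$, where $K$ is a fixed matrix and $M$ is diagonal with entries $\ip{z'}w$. Then $E(w)=\sum_ne_n$ is entire, and
\[
\frac d{dt}E(tw)=\Big(M+\frac{K-\gamma}t\Big)E(tw).
\]
For $|w|>1$, Gronwall's inequality on $|w|^{-1}\le t\le1$ gives
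\[
|E(w)|\le C(1+|w|)^N\exp\max_{z'}\ip{z'}{\re w}
\]
for some $N$. By the Paley--Wiener--Schwartz theorem there is a distribution $\mu$, supported in the convex hull of the orbit, with $\mu(f)=Vf(z)$ for all polynomials $f$. Letting $\mu$ act in the variable $\eta$, we have $F_z=\mu(L_\eta^{-\gamma-1})$ for large $\sigma$, and therefore for $\im\sigma>0$.

Let $\vartheta=(\eta-z)\mu$, so that $DF_z=(\gamma+1)\vartheta(L_\eta^{-\gamma-2})$. Under \eqref{subst} we have $L_\eta=\ii(r-\ii\ip{\xi-\eta}w)$. Euler's integral gives
\[
DF_z=-\frac{e^{-\ii\pi\gamma/2}}{\Gamma(\gamma+1)}\int_0^\infty t^{\gamma+1}e^{-rt}e^{\ii t\ip\xi w}\,\widehat\vartheta(tw)\,dt,
\qquad \widehat\vartheta(y):=\vartheta\big(e^{-\ii\ip\cdot y}\big).
\]
Multiply \eqref{rho} by a test function $\varphi$ supported in $|\xi|<2$ and integrate, first in $\xi$ and then in $r$. The interchanges are justified because $\widehat\varphi$ decreases rapidly and $\widehat\vartheta$ grows polynomially. We obtain
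\[
\int(\xi-z)\rho(z,\xi)\varphi(\xi)\,d\xi
=\frac1{4\pi^2}\int_0^{2\pi}\!\!\int_0^\infty\widehat\vartheta(tw)\,\widehat\varphi(-tw)\,t\,dt\,d\theta=\vartheta(\varphi).
\]
So $\mu-\rho$ is supported at $z$, and $\rho$ vanishes almost everywhere off the convex hull.

Thus $(\mu-\rho)(f)=\sum_k(q_k(\nabla)f)(z)$, a finite sum with $q_k$ homogeneous of degree $k$. Take $f(\eta)=L_\eta^{-\gamma-1}$ with $|w|=1$ and $\sigma=\ip zw+\ii r$, and multiply by $(\ii r)^{\gamma+1}$:
\[
(\ii r)^\gamma Y_z-\int(\ii r)^{\gamma+1}L_\eta^{-\gamma-1}\rho(z,\eta)\,d\eta=\sum_k(\gamma+1)_k\,q_k(w)\,(\ii r)^{-k}.
\]
As $r\to0$ the first term tends to $0$ by Proposition \ref{est}, and the second by dominated convergence. Hence every $q_k$ vanishes and $\mu=\rho$.
\end{proof}

\section{A positive formula}

Now let $\kappa_0,\kappa_1\ge0$. By \eqref{F2} the task is to write $P_c^{-\lambda}$ as a positive mixture of the functions $L_\eta^{-\gamma}$. For $|c|=1$ this is Dirichlet's integral, because $P_c$ splits into linear factors. For $|c|<1$ we write $P_c$ as the mean of two split polynomials, and join their Dirichlet integrals by using the fact that they have the same derivative $P'$.

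Suppose $\lambda\ge1$. Let $\Lambda$ be the following product probability measure. The vector $(t_0,\dots,t_{s-1})$ lies in the simplex $t_j\ge0$, $\sum t_j=1$, and has density proportional to $\prod t_j^{\lambda/2-1}$. Each of $x_1,\dots,x_{s-1}$ has the law $\nu_{(\lambda-1)/2}$. Define
\begin{gather*}
X:=\sum_{j=0}^{s-1}t_je^{2\pi\ii j/s},\\
R_0:=t_0,\qquad R_j:=R_{j-1}+t_j+2x_j\sqrt{R_{j-1}t_j},\qquad R:=R_{s-1}.
\end{gather*}
Then $|X|\le1$, and $R>0$ almost everywhere. The recursion is Kingman's random walk \cite{K} in dimension $\lambda$. The next lemma is a probabilistic form of a positivity theorem of Szeg\H{o}; see Scott and Sokal \cite{SS}.

\begin{lemma}\label{walk}
For $\lambda\ge1$, $\ell_0,\dots,\ell_{s-1}>0$ and $\tau\ge0$,
\[
\int\Big(\sum_jt_j\ell_j+\tau R\Big)^{-\gamma/2}d\Lambda
=\Big(\prod_j\ell_j\Big)^{-\lambda/2}\Big(1+\tau\sum_j\frac1{\ell_j}\Big)^{-\lambda/2}.
\]
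\end{lemma}

\begin{proof}
Put $p=\lambda/2$. Since $R$ is homogeneous of degree $1$ in $t$, polar coordinates on $\mathbb R_+^s$ turn the left side into $(\prod\ell_j)^{-p}\,\mathbb Ee^{-\tau R}$. In this expectation the $t_j$ are independent gamma variables of shape $p$ and scale $1/\ell_j$.

We show by induction that $R_j$ is a gamma variable of shape $p$ and scale $h_j=\sum_{i\le j}1/\ell_i$. The variables $y=x_j\sqrt{t_j}$ and $y'=(1-x_j^2)t_j$ are independent. The first is centered normal with variance $1/(2\ell_j)$. The second is gamma with shape $p-\frac12$ and scale $1/\ell_j$, and is zero if $p=\frac12$. Since $R_j=(\sqrt{R_{j-1}}+y)^2+y'$,
\[
\mathbb Ee^{-\tau R_j}=\Big(1+\frac\tau{\ell_j}\Big)^{-p}\,\mathbb E\exp\Big(-\frac{\tau R_{j-1}}{1+\tau/\ell_j}\Big)=(1+\tau h_j)^{-p}.\qedhere
\]
\end{proof}

For $c=|c|e^{\ii\phi}$ in the closed unit disc let $\psi=\arccos|c|$ and
\[
a=e^{\ii(\phi+\psi)/s},\qquad b=e^{\ii(\phi-\psi)/s},
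\]
so that $a^s+b^s=2c$. With two independent copies $(X,R)$ and $(X',R')$, define a positive measure $\pi_c=\pi_c^{s,\lambda}$ on the disc by
\begin{equation}\label{pi}
\int g\,d\pi_c:=\frac{2^\lambda B(\frac\lambda2,\frac\lambda2)}{B(\frac\gamma2,\frac\gamma2)}
\iint g\Big(\frac{aR'X+bRX'}{R+R'}\Big)\Big(\frac{\sqrt{RR'}}{R+R'}\Big)^\gamma d\Lambda\,d\Lambda' .
\end{equation}
If $s$ is even and $\frac12\le\lambda<1$, define instead
\begin{equation}\label{pi2}
\pi_c^{s,\lambda}:=\int\pi_{c(\zeta)}^{s/2,\,2\lambda}\,d\varpi_\lambda(\zeta),\qquad
c(\zeta):=\frac{a^{s/2}\zeta_1+b^{s/2}\zeta_2}{\sqrt2}.
\end{equation}
Here $\varpi_\lambda$ is the probability measure on the unit disc with density proportional to $(1-|\zeta|^2)^{\lambda-3/2}$, or the uniform measure on the circle if $\lambda=\frac12$. Note that $|c(\zeta)|\le1$.

\begin{proposition}\label{glue}
Suppose $\lambda\ge1$, or $s$ is even and $\lambda\ge\frac12$. Then for $|c|\le1$ and $\sigma>|w|$,
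\[
P_c^{-\lambda}=\int L_\eta^{-\gamma}\,d\pi_c(\eta).
\]
\end{proposition}

\begin{proof}
Let $\lambda\ge1$ and apply Lemma \ref{walk} with $\ell_j=L_{a\omega^{2j}}$. By \eqref{factor},
\[
\int(L_{aX}+\tau R)^{-\gamma/2}\,d\Lambda=(P_{a^s}+\tau P')^{-\lambda/2}.
\]
Both sides are Laplace transforms in $\tau$. By uniqueness, for almost all $r>0$,
\[
\frac{r^{\gamma/2-1}}{\Gamma(\gamma/2)}\int R^{-\gamma/2}e^{-rL_{aX}/R}\,d\Lambda
=\frac{r^{\lambda/2-1}}{\Gamma(\lambda/2)}\,(P')^{-\lambda/2}e^{-rP_{a^s}/P'}.
\]
Multiply this by the same identity for $b$, and integrate against $r\,dr$. The powers of $P'$ cancel and $P_{a^s}+P_{b^s}=2P_c$, so
\[
\frac1{B(\frac\gamma2,\frac\gamma2)}\iint(RR')^{-\gamma/2}\Big(\frac{L_{aX}}R+\frac{L_{bX'}}{R'}\Big)^{-\gamma}d\Lambda\,d\Lambda'
=\frac{(2P_c)^{-\lambda}}{B(\frac\lambda2,\frac\lambda2)} .
\]
The sum in parentheses equals $\frac{R+R'}{RR'}L_\eta$ with $\eta=\frac{aR'X+bRX'}{R+R'}$. This is the assertion for \eqref{pi}.

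Now let $s=2n$ and $\frac12\le\lambda<1$. Put
\[
t=|w|^nT_n(\sigma/|w|),\qquad y=2^{-1/2}\big(\ip{a^n}{w^n},\ip{b^n}{w^n}\big)\in\mathbb R^2 .
\]
Since $T_{2n}=2T_n^2-1$, we have $P_c=2^{2-s}(t^2-|y|^2)$. Every one-dimensional marginal of $\varpi_\lambda$ is $\nu_\lambda$, so the binomial series and the moments of $\nu_\lambda$ give
\[
(t^2-|y|^2)^{-\lambda}=\int(t-\ip\zeta y)^{-2\lambda}\,d\varpi_\lambda(\zeta).
\]
Finally $2^{1-n}(t-\ip\zeta y)$ is the polynomial $P_{c(\zeta)}$ of degree $n$. Apply the first part with $(n,2\lambda)$ in place of $(s,\lambda)$; this leaves $\gamma$ unchanged.
\end{proof}

\begin{theorem}\label{positive}
Let $\kappa_0,\kappa_1\ge0$. Suppose $\lambda\ge1$, or $s$ is even and $\lambda\ge\frac12$. Then for $|z|=1$ and every polynomial $f$,
\[
Vf(z)=\gamma\iint\!\int_0^1f\big((1-\tau)z+\tau\eta\big)\,\tau^{\gamma-1}\,d\tau\,d\pi_c(\eta)\,dm_z(c),
\]
where $m_z$ and $\pi_c$ are the probability measures given by \eqref{m}, \eqref{pi} and \eqref{pi2}.
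\end{theorem}

\begin{proof}
Letting $\sigma\to\infty$ in Proposition \ref{glue} shows that $\pi_c$ has mass $1$. Combine that proposition with \eqref{F2} and the beta integral
\[
L_z^{-1}L_\eta^{-\gamma}=\gamma\int_0^1L_{(1-\tau)z+\tau\eta}^{-\gamma-1}\,\tau^{\gamma-1}d\tau .
\]
Comparing coefficients of $\sigma^{-\gamma-1-n}$ gives the formula for $f=\ip\cdot w^n$, and these functions span the polynomials.
\end{proof}

By uniform approximation the formula gives R\"osler's measure, and $f=e^{\ip\cdot w}$ gives a Laplace-type integral for the Dunkl kernel. The integration in $\tau$ corresponds to the first jump of the chain in \cite{JJLW}, while $\pi_c$ and $m_z$ account for all later jumps.

Some restriction on $\lambda$ is unavoidable in Proposition \ref{glue}. For $s=2$ and $c=0$ the polynomial $P_c=\sigma^2-\frac12|w|^2$ is a Lorentz form, and $P_c^{-\lambda}$ is not the Laplace transform of a positive measure when $0<\lambda<\frac12$ (see \cite{SS}). We do not know a formula with an elementary positive weight that covers all small $\lambda$.

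\section{The range of parameters}

Call $V$ \emph{bounded} if $\sup_{|z|\le1}|Vf(z)|\le C\sup_{|z|\le1}|f(z)|$ for all polynomials $f$. The obstruction to boundedness appears at points on the mirrors. At $z=1$, formula \eqref{F1} becomes
\begin{equation}\label{mirror}
F_1=\frac{P_1}{L_1}\int P_v^{-\lambda-1}(1+v)\,d\nu_{\kappa_1}(v).
\end{equation}
Rotation by $\pi/(2s)$ interchanges $\kappa_0$ and $\kappa_1$, so every consequence of boundedness has a symmetric counterpart.

\begin{lemma}\label{first}
If $s\ge2$ and $V$ is bounded, then $\re\lambda>0$ or $\kappa=0$.
\end{lemma}

\begin{proof}
The coefficients in \eqref{mirror} are polynomials in $w$ and $\overline w$, which we may treat as independent. Put $\sigma=1$, $w=0$, $\overline w=2\tau$. Then $L_\xi=1-\xi\tau$ and $P_v=1-v\tau^s$. The coefficient of $\tau^{2ns}$ gives
\[
\frac{(\gamma+1)_{2ns}}{(2ns)!}\,(Vz^{2ns})(1)=\frac{(\lambda+1)_{2n}}{(2n)!}\,\frac{(\frac12)_n}{(\kappa_1+\frac12)_n}.
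\]
By the multiplication formula, and by continuity in $\kappa$,
\[
(Vz^{2ns})(1)=\frac{(\frac12)_n}{(\kappa_1+\frac12)_n}\prod_{j=1}^{s-1}\frac{(j/s)_{2n}}{(\lambda+j/s)_{2n}}\sim A\,n^{-(\gamma-\kappa_0)},
\]
where $A\ne0$ because $\kappa$ is not singular. Hence $\re(\gamma-\kappa_0)\ge0$, and likewise $\re(\gamma-\kappa_1)\ge0$. Adding gives $\re\lambda\ge0$.

If $\re\lambda=0$, both $\gamma-\kappa_0$ and $\gamma-\kappa_1$ are purely imaginary. The functional $f\mapsto Vf(1)$ is a complex measure on the disc, so the Ces\`aro means of $(Vz^{2ns})(1)$ converge, by bounded convergence. The Ces\`aro means of $n^{\ii t}$, $t$ real, converge only for $t=0$. Thus $\gamma=\kappa_0$, and symmetrically $\gamma=\kappa_1$. This forces $\kappa=0$.
\end{proof}

\begin{theorem}\label{sharp}
Suppose $s\ge2$ and $V$ is bounded. Then for each $j\in\{0,1\}$ either $\re(\gamma-2\kappa_j)>0$, or $\gamma=2\kappa_j$ and $\kappa_{1-j}$ is an integer.
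\end{theorem}

\begin{proof}
By symmetry take $j=0$. By Lemma \ref{first} we may assume $\re\lambda>0$. We may also assume $\re\kappa_0>0$, since otherwise the first alternative holds.

Let $\mu$ be the complex measure representing $f\mapsto Vf(1)$. Take $w=\omega$ and $\sigma_0=\cos\frac\pi s$. Then $F_1=\int L_\eta^{-\gamma-1}d\mu(\eta)$, and dominated convergence gives, for both signs,
\begin{equation}\label{atom}
\lim_{r\to0+}(\pm\ii r)^{\gamma+1}F_1(\sigma_0\pm\ii r,\omega)=\mu\{\eta:\ip\eta\omega=\sigma_0\}.
\end{equation}

On the other hand, let $t=T_s(\sigma)$. Then $2^{s-1}P_v=t+v$ and $L_1=\sigma-\sigma_0$. Expanding \eqref{mirror} with the moments of $\nu_{\kappa_1}$ gives
\begin{gather*}
F_1=2^{(s-1)\lambda}\,\frac{t+1}{\sigma-\sigma_0}\,t^{-\lambda-1}H,\\
H={}_2F_1\Big(\frac{\lambda+1}2,\frac\lambda2+1;\kappa_1+\frac12;\frac1{t^2}\Big)
-\frac{\lambda+1}{(2\kappa_1+1)t}\,{}_2F_1\Big(\frac\lambda2+1,\frac{\lambda+3}2;\kappa_1+\frac32;\frac1{t^2}\Big).
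\end{gather*}
For nonreal $\sigma$ we have $t\notin[-1,1]$, so this holds with the principal branches of the ${}_2F_1$. As $\sigma\to\sigma_0$ we have $t\to-1$. In both series the lower parameter minus the sum of the upper ones is $-\kappa_0-1$. By Gauss's asymptotic formula the two terms of $H$ have equal leading parts, and
\[
H\sim\frac{2\,\Gamma(\kappa_1+\frac12)\Gamma(\kappa_0+1)}{\Gamma(\frac{\lambda+1}2)\Gamma(\frac\lambda2+1)}\,(1-t^{-2})^{-\kappa_0-1}.
\]
The constant is finite and nonzero. Thus $F_1$ is asymptotic to a nonzero multiple of
\[
(\sigma-\sigma_0)^{-1}\,t^{\kappa_0-\kappa_1+1}\,(t-1)^{-\kappa_0-1}\,(t+1)^{-\kappa_0},
\]
with the powers continued from $\sigma>1$. The polynomial $t+1$ has a double zero at $\sigma_0$ and no zero to its right. Each of $t$ and $t-1$ has exactly one zero to the right of $\sigma_0$, and it is simple. Therefore
\[
(\pm\ii r)^{\gamma+1}F_1(\sigma_0\pm\ii r,\omega)\sim A'e^{\mp\ii\pi\kappa_1}(\pm\ii r)^{\gamma-2\kappa_0},
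\]
where $A'\ne0$ does not depend on the sign. By \eqref{atom} these two expressions have a common finite limit. This happens only if $\re(\gamma-2\kappa_0)>0$, or if $\gamma=2\kappa_0$ and $e^{2\pi\ii\kappa_1}=1$.
\end{proof}

Theorems \ref{kernel} and \ref{sharp} settle the question completely in two cases. For a group with one parameter and at least three reflections, $V$ is bounded exactly when the parameter is zero or has positive real part. For $I_2(4)$, it is bounded exactly when each parameter is zero or has positive real part; if one of them is zero, $V$ is a product of rank-one operators.

For $s\ge3$ and two parameters, $V$ is bounded on the cone \eqref{cone} and at $\kappa=0$. It is unbounded everywhere else, except possibly at the boundary points $\big(\frac{sn}{s-2},-n\big)$ and $\big(-n,\frac{sn}{s-2}\big)$, $n\in\mathbb N$, which we leave undecided.

\begin{thebibliography}{99}
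\bibitem{A} Amri B., On the integral representations for Dunkl kernels of type $A_2$, \emph{J. Lie Theory} \textbf{26} (2016), 1163--1175.
\bibitem{AD} Amri B., Demni N., Laplace-type integral representations of the generalized Bessel function and of the Dunkl kernel of type $B_2$, \emph{Mosc. Math. J.} \textbf{17} (2017), 175--190.
\bibitem{CDL} Constales D., De Bie H., Lian P., Explicit formulas for the Dunkl dihedral kernel and the $(\kappa,a)$-generalized Fourier kernel, arXiv:1610.00098.
\bibitem{DL} De Bie H., Lian P., The Dunkl kernel and intertwining operator for dihedral groups, arXiv:2002.09065.
\bibitem{dJ} de Jeu M., The Dunkl transform, \emph{Invent. Math.} \textbf{113} (1993), 147--162.
\bibitem{DD} Deleaval L., Demni N., Generalized Bessel functions of dihedral-type: expression as a series of confluent Horn functions and Laplace-type integral representation, arXiv:2009.00230.
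\bibitem{D89} Dunkl C.F., Poisson and Cauchy kernels for orthogonal polynomials with dihedral symmetry, \emph{J. Math. Anal. Appl.} \textbf{143} (1989), 459--470.
\bibitem{D91} Dunkl C.F., Integral kernels with reflection group invariance, \emph{Canad. J. Math.} \textbf{43} (1991), 1213--1227.
\bibitem{D95} Dunkl C.F., Intertwining operators associated to the group $S_3$, \emph{Trans. Amer. Math. Soc.} \textbf{347} (1995), 3347--3374.
\bibitem{DB2} Dunkl C.F., An intertwining operator for the group $B_2$, \emph{Glasg. Math. J.} \textbf{49} (2007), 291--319.
\bibitem{D07} Dunkl C.F., Polynomials associated with dihedral groups, \emph{SIGMA} \textbf{3} (2007), 052, arXiv:math/0702107.
\bibitem{DJO} Dunkl C.F., de Jeu M., Opdam E., Singular polynomials for finite reflection groups, \emph{Trans. Amer. Math. Soc.} \textbf{346} (1994), 237--256.
\bibitem{JJLW} Jiang Z., Jing N., Liu N., Wang X., Absolute continuity of Dunkl intertwining measures via reflection chains, arXiv:2611.38408.
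\bibitem{K} Kingman J.F.C., Random walks with spherical symmetry, \emph{Acta Math.} \textbf{109} (1963), 11--53.
\bibitem{R} R\"osler M., Positivity of Dunkl's intertwining operator, \emph{Duke Math. J.} \textbf{98} (1999), 445--463.
\bibitem{SS} Scott A.D., Sokal A.D., Complete monotonicity for inverse powers of some combinatorially defined polynomials, \emph{Acta Math.} \textbf{213} (2014), 323--392.
\bibitem{X} Xu Y., Intertwining operators associated to dihedral groups, arXiv:1808.03369.
\bibitem{Y} Youssfi E.H., Analytic disintegration of the Dunkl kernel, arXiv:2612.46861.
\end{thebibliography}

\end{document}
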